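\documentclass[twocolumn,english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remrk}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Complex Schubert Problems Have No Spurious Valleys, and Generically No Spurious Local Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Schubert problem asks for a subspace that meets several given subspaces in prescribed dimensions. The standard numerical methods construct all solutions, and there can be exponentially many. One may instead look for a single solution by decreasing the distance to the constraints, but this is a nonconvex problem. We show that over the complex numbers its landscape is benign whenever the product of the Schubert classes is nonzero. For every position of the given subspaces and every starting point, there is a path to a solution on which no constraint is ever farther away than at the start. For almost every position, explicit objective functions have no local minimizers other than the solutions. The results hold in all dimensions, including the critical case of finitely many solutions.
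\end{abstract}

\section{Introduction}

Many problems in geometry and engineering ask for a subspace in special position relative to given ones. The classical example is to find a line in space that meets four given lines. Pole placement by static output feedback has the same form \cite{BB}, and so does the search for the column space of a partially observed low-rank matrix \cite{DKM}. Such problems are called Schubert problems.

Over the complex numbers, existence is well understood. If the product of the Schubert classes is nonzero, every instance has a solution. If it is zero, a general instance has none \cite{Kleiman}. Finding a solution is harder. The standard methods are the Pieri homotopy \cite{HSS} and the Littlewood--Richardson homotopy \cite{LMSVV}, the latter based on Vakil's rule \cite{Vakil}. They build the full solution set through a sequence of degenerations. Counting that set is already \#P-complete for binary input \cite{Narayanan}.

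Local search is a much simpler alternative: one measures how far a subspace is from each constraint and decreases the total. The question is whether it can be trapped. Dai, Kerman and Milenkovic \cite{DKM} introduced such an objective, built from principal angles, for real matrix completion. They found descent paths in two cases, rank one and full sampling. In both, every constraint improves along the geodesic to a known solution, and the argument does not extend to general Schubert conditions. Critical points of the distance to a single Schubert variety are studied in \cite{FRS}. General criteria for the absence of spurious local minima ask for an associated map to be open \cite{NR,LKB}, and we show in Section~\ref{sec:obj} that this fails for Schubert problems. We know of no guarantee for local search that covers general Schubert problems.

We give such guarantees for every complex Schubert problem whose product of classes is nonzero.
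\begin{enumerate}
\item For \emph{every} instance and \emph{every} starting point, a single path reaches a solution while the distances to all constraints stay below a common, decreasing multiple of their initial values. So no sublevel set has a component without a solution. Such components are known as spurious valleys \cite{VBB}. This holds for arbitrary irreducible subvarieties of any flag manifold.
\item For \emph{almost every} instance, every local minimizer is a solution. We prove this for a smooth least-squares objective that handles all Schubert conditions on a Grassmannian, and for the objective of \cite{DKM} on simple incidence conditions. A randomized search with arbitrarily short steps then succeeds with probability one.
\item The second result follows from a theorem on dominant morphisms that needs no openness. The covectors that can block descent form a set of complex dimension less than that of the data space.
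\end{enumerate}
The guarantees are qualitative. We prove no bound on running time and make no claim over the reals.

Section~\ref{sec:pre} reviews Schubert problems and the geometry we need. Section~\ref{sec:obj} defines the objectives and explains the obstacle. Section~\ref{sec:main} presents the guarantees, and Section~\ref{sec:conc} concludes. The longer proofs are in the Appendix.

\section{Schubert Problems and Preliminaries}\label{sec:pre}

Varieties are complex algebraic varieties. Topological terms refer to the Euclidean topology unless the Zariski topology is named.

\subsection{Schubert problems}

Let $\Gr_{n,r}$ be the Grassmannian of $r$-dimensional subspaces of $\CC^n$. Let $F$ be a flag $F_1\subset\dots\subset F_n$ with $\dim F_a=a$, and let $\lambda$ be a partition with $n-r\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. They define the irreducible variety
\[
\Omega_\lambda(F)=\{U:\ \dim(U\cap F_{n-r+j-\lambda_j})\ge j\text{ for all }j\}.
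\]
Given $\lambda^1,\dots,\lambda^s$ and flags $F^1,\dots,F^s$, the Schubert problem is
\[
(P):\quad\text{find } U\in\textstyle\bigcap_{i=1}^s\Omega_{\lambda^i}(F^i).
\]
We call irreducible closed subvarieties $Y_1,\dots,Y_s$ of a flag manifold \emph{admissible} if the product of their cohomology classes is nonzero. Admissible varieties have a common point, and so do all their translates. For Schubert varieties, admissibility depends only on the partitions.

A \emph{simple} condition has the form $U\cap B\ne0$, where $\dim B=b$ and $1\le b\le n-r$. Its codimension is $c=n-r-b+1$. By Pieri's rule \cite{Fulton}, simple conditions are admissible exactly when
\begin{equation}\label{eq:count}
c_1+\dots+c_s\le r(n-r).
\end{equation}

\subsection{Flag manifolds}

Let $X=G/P$ be a flag manifold, with $G$ connected reductive and $P$ parabolic. A maximal compact subgroup $K$ acts transitively on $X$. Fix a bi-invariant metric on $K$ and give $X$ the quotient metric. For $X=\Gr_{n,r}$ we take $G=GL_n(\CC)$ and $K=U(n)$, normalized so that the squared distance is the sum of the squared principal angles \cite{EAS}.

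\begin{lemma}\label{lem:move}
For $x,y\in X$ there is $\xi$ in the Lie algebra of $K$ with $e^{\xi}x=y$ such that
\[
\dist(x',e^{t\xi}x')\le t\,\dist(x,y)
\]
for all $x'\in X$ and $t\ge0$.
\end{lemma}
\begin{proof}
The orbit map $K\to X$ at $x$ is a Riemannian submersion. A shortest geodesic from $x$ to $y$ lifts to a horizontal geodesic from the identity. This lift is $e^{t\xi}$ with $|\xi|=\dist(x,y)$. The orbit map at $x'$ does not increase lengths, which gives the inequality.
\end{proof}

The \emph{chordal distance} on a Grassmannian is defined by $d_c^2=\sum_j\sin^2\alpha_j$, where the $\alpha_j$ are the principal angles \cite{CHS}. With $P_B$ the orthogonal projection onto $B$,
\[
d_c(B,B')^2=\|P_{B^\perp}P_{B'}\|_F^2 .
\]

\subsection{Monotone paths}

We call a set or map \emph{definable} if it is definable in the o-minimal structure $\mathbb R_{\rm an}$ \cite{vdDM}. This includes semialgebraic sets and restrictions of real-analytic maps to compact boxes. The distance on $X$ is definable, since it is obtained from the exponential map on a compact ball.

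\begin{lemma}\label{lem:desc}
Let $T$ be compact and definable, and let $h:T\to[0,\infty)$ be continuous and definable. Suppose that for each $c>0$, every connected component of $h^{-1}(c)$ meets the closure of $\{h<c\}$. Then every point of $T$ is joined to $h^{-1}(0)$ by a path along which $h$ is nonincreasing.
\end{lemma}

The proof is in Appendix~\ref{app:desc}.

\section{From Incidence Conditions to Objective Functions}\label{sec:obj}

\subsection{Why an open mapping argument fails}

Let $M$ be the variety of pairs consisting of an instance and one of its solutions. Let $\Phi$ send a pair to its instance. A trial subspace solves some nearby instance, so local search can be viewed as minimizing the distance from $\Phi(p)$ to the given data. If $\Phi$ were open, one could always move $\Phi(p)$ closer. In general it is not.

\emph{Example 1:} Four general lines in $\mathbb P^3$ have two transversals, so $M$ and the space of instances have the same dimension. Four lines in one ruling of a smooth quadric are met by every line of the other ruling. An open holomorphic map between varieties of the same dimension has discrete fibers. Hence $\Phi$ is not open.

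Fibers of excess dimension can create local minima, even for dominant maps.

\emph{Example 2:} Let $\Phi(u,v)=(u,u^2v)$ and $y=(0,1)$. Then
\[
|\Phi(u,v)-y|^2\ge1+|u|^2(1-2|v|).
\]
So every point $(0,v)$ with $|v|<1/2$ is a local minimizer with value $1$.

Choosing the data generically does not remove the bad fibers, because the search moves through other instances. What has to be shown is that generic data are not trapped by them.

\subsection{Three objectives}

For subvarieties $Y_1,\d,Y_s\subset X$ with distances $\delta_i(x)=\dist(x,Y_i)$, the first objective is
\begin{equation}\label{eq:fD}
f_D(x)=\sum_{i=1}^s\delta_i(x)^2 .
\end{equation}

For simple conditions, $\delta_i(U)$ equals the smallest principal angle $\theta_i(U)$ between $U$ and $B_i$. The second objective is that of \cite{DKM},
\begin{equation}\label{eq:fG}
f_G(U)=\sum_{i=1}^s\sin^2\theta_i(U).
\end{equation}

The third objective is smooth and explicit for all partitions. Represent $F^i$ by an invertible matrix $\bm A_i$, so that $F^i_a$ is the kernel of its first $n-a$ rows. Let $\bm U\in\CC^{n\times r}$ have orthonormal columns, and let $\bm R_i\in U(r)$. Put $m_{ij}=r-j+\lambda^i_j$ and
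\begin{equation}\label{eq:fL}
f_L(\bm U,\bm R)=\sum_{i=1}^s\sum_{j=1}^r\sum_{k=1}^{m_{ij}}\big|(\bm A_i\bm U\bm R_i)_{kj}\big|^2 .
\end{equation}
It vanishes exactly when, for all $i$ and $j$, column $j$ of $\bm U\bm R_i$ lies in $F^i_{n-m_{ij}}$. Hence $\operatorname{span}\bm U$ solves $(P)$ if and only if $f_L(\bm U,\bm R)=0$ for some $\bm R$. Auxiliary bases of this kind were used by Hein and Sottile \cite{HS} to write Schubert problems as square systems.

\subsection{Computations}

Let $\bm E_i$ be the matrix $\bm A_i\bm U\bm R_i$ with the entries not appearing in \eqref{eq:fL} set to zero. The Euclidean gradients of $f_L$ are
\[
\nabla_{\bm U}f_L=2\sum_i\bm A_i^*\bm E_i\bm R_i^*,\qquad
\nabla_{\bm R_i}f_L=2\bm U^*\bm A_i^*\bm E_i .
\]
The value and all gradients cost $O(sn^2r)$ operations, however many solutions $(P)$ has.

\section{Performance Guarantees}\label{sec:main}

The first theorem makes no genericity assumption.

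\begin{thm}\label{thm:path}
Let $Y_1,\dots,Y_s$ be admissible subvarieties of a flag manifold $X$, and let $x_0\in X$. There are a path $x:[0,1]\to X$ with $x(0)=x_0$ and a continuous nonincreasing function $\tau$ with $\tau(0)=1$ and $\tau(1)=0$, such that
\[
\delta_i(x(t))\le\tau(t)\,\delta_i(x_0)\quad\text{for all $i$ and $t$.}
\]
In particular, $x(1)\in\bigcap_iY_i$.
\end{thm}

\begin{cor}\label{cor:valley}
For admissible constraints in any position, let $f$ be $f_D$ or, for simple conditions, $f_G$. Every point is joined to a solution by a path along which $f$ is nonincreasing. In particular, $f$ has no spurious valleys, and every strict local minimizer is a solution.
\end{cor}
\begin{proof}
Let $f(x_0)=c>0$, and take the path of Theorem~\ref{thm:path}. It stays in $\{f\le c\}$ and ends at a zero of $f$. Let $t_0=\inf\{t:f(x(t))<c\}$. Then $x(t_0)$ lies in the same component of $f^{-1}(c)$ as $x_0$, and in the closure of $\{f<c\}$. Apply Lemma~\ref{lem:desc}.
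\end{proof}

Admissibility is necessary for Theorem~\ref{thm:path} to hold for all translates of the $Y_i$, since otherwise general translates are disjoint \cite{Kleiman}.

Corollary~\ref{cor:valley} still allows plateaus, which a search would have to cross without improving. The second theorem excludes them for almost all data.

\begin{thm}\label{thm:generic}
Consider an admissible Schubert problem on $\Gr_{n,r}$.
\begin{enumerate}
\item For all $(\bm A_1,\dots,\bm A_s)$ outside a set of real Hausdorff dimension at most $2sn^2-2$, every local minimizer of $f_L$ is a zero of $f_L$.
\item If the conditions are simple, then for almost all $(B_1,\dots,B_s)$, every local minimizer of $f_G$ is a zero of $f_G$.
\end{enumerate}
\end{thm}

Fix any radius $\rho>0$, and consider the following procedure for $f=f_L$ or $f=f_G$ on its compact domain.
\begin{enumerate}
\item Start at an arbitrary point.
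\item Draw a point uniformly from the Riemannian ball of radius $\rho$ around the current point.
\item Move there if this decreases $f$, and return to step 2.
\end{enumerate}

\begin{cor}\label{cor:search}
For data as in Theorem~\ref{thm:generic}, the objective tends to zero with probability one. Every accumulation point of the iterates gives a solution.
\end{cor}
\begin{proof}
Fix $c>0$. No point of $f^{-1}(c)$ is a local minimizer. So within distance $\rho/2$ of each such point there is a closed ball on which $f<c$. By compactness there is $\eta>0$ with the following property: from any point with $|f-c|<\eta$, the next value is at most $c-\eta$ with probability at least $\eta$. Almost surely, the values therefore do not remain forever in $(c-\eta,c+\eta)$. Countably many such intervals cover $(0,\infty)$. Since the values are nonincreasing, their limit is zero.
\end{proof}

\begin{remrk}
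Theorem~\ref{thm:path} applies to the special subspaces that occur in applications. In complex pole placement with $m$ inputs and $p$ outputs, each pole gives a simple condition with $c=1$. So the theorem covers every system with at most $mp$ states. In complex rank-$r$ completion of a matrix with $n$ rows, a column with $k\ge r+1$ observed entries, not all zero, gives a simple condition with $c=k-r$. So it covers every pattern satisfying \eqref{eq:count}, in every rank. In both cases the endpoint solves the incidence problem on the compact Grassmannian. For special data it may correspond to no finite feedback gain or completion.
\end{remrk}

\subsection{Proof of Theorem \ref{thm:path}}

The idea is to move each $Y_i$ until it passes through $x_0$, and to follow a common point while the varieties return to their places. Unlike in ordinary path tracking, the point may have to travel inside an intersection of excess dimension before the varieties can move on. The next lemma, a consequence of Stein factorization, shows that this is always possible.

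\begin{lemma}\label{lem:lift}
Let $\Phi:M\to N$ be a proper surjective morphism of irreducible varieties, with $N$ smooth. Let $C$ be a connected component of a fiber $\Phi^{-1}(z)$. Then $\Phi$ maps every neighborhood of $C$ onto a neighborhood of $z$.
\end{lemma}
\begin{proof}
Factor $\Phi=\beta\circ\alpha$, where $\alpha:M\to M'$ is proper and surjective with connected fibers, and $\beta:M'\to N$ is finite and surjective \cite[III.11.5]{Hartshorne}. Then $C=\alpha^{-1}(z')$ for some $z'\in M'$. Since $\alpha$ is a closed map, every neighborhood of $C$ contains the preimage of a neighborhood of $z'$. The variety $M'$ is irreducible of the same dimension as the smooth variety $N$. So the finite map $\beta$ is open \cite[Ch.~3]{GR}, and the claim follows.
\end{proof}

Let $\Phi$ be the projection to $G^s$ of
\[
M=\{(x,g)\in X\times G^s:\ x\in g_iY_i\text{ for all }i\}.
\]
It is proper because $X$ is compact, and surjective by admissibility. To see that $M$ is irreducible, fix a base point $o\in X$ and put $\tilde Y_i=\{h\in G:ho\in Y_i\}$. This is a locally trivial bundle over $Y_i$ with connected fiber $P$, so it is irreducible. The variety $M$ is the image of $G\times\prod_i\tilde Y_i$ under
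\[
(h_0,h_1,\dots,h_s)\mapsto(h_0o,\ h_0h_1^{-1},\dots,h_0h_s^{-1}).
\]

Apply Lemma~\ref{lem:move} to $x_0$ and a nearest point of $Y_i$, obtaining $\xi_i$. Define
\[
T=\{(\tau,x)\in[0,1]\times X:\ e^{\tau\xi_i}x\in Y_i\text{ for all }i\}.
\]
This set is compact and definable, and it contains $(1,x_0)$. Its slice at $\tau$ is the fiber of $\Phi$ over $g(\tau)=(e^{-\tau\xi_i})_i$.

Let $C$ be a connected component of the slice at $\tau_0>0$. By Lemma~\ref{lem:lift}, every neighborhood of $C$ in $M$ meets the fiber over $g(\tau)$ for all $\tau$ close enough to $\tau_0$. As $C$ is compact, it meets the closure of $T\cap\{\tau<\tau_0\}$.

Lemma~\ref{lem:desc}, applied to $h=\tau$, now gives a path $(\tau(t),x(t))$ in $T$. It starts at $(1,x_0)$, has nonincreasing $\tau$, and ends with $\tau=0$. By Lemma~\ref{lem:move},
\[
\delta_i(x(t))\le\dist\big(x(t),e^{\tau(t)\xi_i}x(t)\big)\le\tau(t)\,\delta_i(x_0).
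\]
This proves the theorem.

\subsection{Proof of Theorem \ref{thm:generic}}

Let $\Phi:M\to N$ be a morphism with $N$ smooth. Let $p\in M$ and $z=\Phi(p)$, and choose holomorphic coordinates on $N$ centered at $z$. Call a nonzero complex covector $\ell\in T_z^*N$ \emph{blocking at $p$} if, for some constant $C$ and all $q$ near $p$,
\begin{equation}\label{eq:block}
\re\ell(\Phi(q))\ge-C|\Phi(q)|^2 .
\end{equation}
The definition does not depend on the coordinates. Taylor's formula gives the following implication.

\smallskip
\noindent$(*)$ Suppose $\varphi$ is smooth near $z$ and $p$ is a local minimizer of $\varphi\circ\Phi$. Write $d\varphi(z)=\re\ell$. Then $\ell$ is zero or blocking at $p$.
\smallskip

\begin{thm}\label{thm:block}
Let $\Phi:M\to N$ be a dominant morphism of irreducible varieties, with $N$ smooth of dimension $D$. Let $\mathcal B\subset T^*N$ be the set of pairs $(z,\ell)$ such that $\ell$ is blocking at some point of $\Phi^{-1}(z)$. Then $\mathcal B$ lies in a countable union of locally closed complex submanifolds of dimension at most $D-1$.
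\end{thm}

The proof is in Appendix~\ref{app:block}. The usual conormal count for critical points of a distance function gives dimension $D$ \cite{DHOST}, which allows critical points for all data. The theorem gains one dimension, and this is what rules out local minima.

We now prove part 1 of Theorem~\ref{thm:generic}. Let $W$ be the variety of tuples consisting of $U\in\Gr_{n,r}$ and $s$ complete flags $V^i_1\subset\dots\subset V^i_r=U$. It is smooth and irreducible. Let $M\to W$ be the vector bundle whose fiber consists of the tuples $(\bm A_i')$ such that the first $m_{ij}$ rows of $\bm A_i'$ annihilate $V^i_j$, for all $i$ and $j$. The projection $\Phi:M\to N=\CC^{sn^2}$ is dominant, because by admissibility its image contains all tuples of invertible matrices.

A pair $(\bm U,\bm R)$ determines a point of $W$, with $V^i_j$ spanned by the first $j$ columns of $\bm U\bm R_i$. This map to $W$ is open. Since $m_{ij}$ decreases in $j$, the fiber of $M$ over this point is cut out by the linear forms
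\[
\bm A'\mapsto(\bm A_i'\bm U\bm R_i)_{kj},\qquad k\le m_{ij}.
\]
These forms are orthonormal. Hence $f_L(\bm U,\bm R)$ is the squared distance from $\bm A$ to that fiber.

Let $(\bm U,\bm R)$ be a local minimizer with positive value. Let $p\in M$ be the point of the fiber for which $z=\Phi(p)$ is nearest to $\bm A$. Then $p$ is a local minimizer of $|\Phi-\bm A|^2$ on $M$, and $z\ne\bm A$. By $(*)$, the covector $\ell=2\langle\,\cdot\,,z-\bm A\rangle$ is blocking. The pair $(z,\ell)$ determines $\bm A$ by a real-linear formula. So $\bm A$ lies in the image of $\mathcal B$ under a real-linear map. By Theorem~\ref{thm:block}, this image has Hausdorff dimension at most $2sn^2-2$.

Part 2 needs an extra step for angles equal to $\pi/2$, where the gradient of $\sin^2\theta$ vanishes. It is proved in Appendix~\ref{app:chordal}.

\subsection{The general framework}

Theorem~\ref{thm:block} is not specific to Grassmannians or to flat metrics.

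\begin{cor}\label{cor:general}
Let $\Phi:M\to N$ be as in Theorem~\ref{thm:block}, and give $N$ any complete Riemannian metric. For all $y$ outside a set of Hausdorff dimension at most $2D-2$, every local minimizer $p$ of $\dist(\Phi(\cdot),y)$ satisfies $\Phi(p)=y$.
\end{cor}
\begin{proof}
Let $p$ be a local minimizer with $z=\Phi(p)\ne y$. Write $y=\exp_z(v)$ along a shortest geodesic, and take $y'\ne z$ on this geodesic close to $z$. The function
\[
\varphi=\dist(\cdot,y')+\dist(y',y)
\]
is smooth near $z$. It is at least $\dist(\cdot,y)$, with equality at $z$. So $p$ is a local minimizer of $\varphi\circ\Phi$.

The gradient of $\varphi$ at $z$ is $-v/|v|$. Positive multiples of blocking covectors are blocking, so by $(*)$ the covector dual to $-v$ is blocking. Thus $y$ lies in the image of $\mathcal B$ under a smooth map.
\end{proof}

Applied to the incidence variety in the proof of Theorem~\ref{thm:path}, this covers admissible problems on all flag manifolds. The objective is then the backward error, that is, the distance from the given translates to the nearest translates that pass through $x$.

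\begin{remrk}
The bound $2D-2$ is sharp. In Example 2, every $y=(0,y_2)$ with $y_2\ne0$ has a spurious local minimizer. The real analogue of Corollary~\ref{cor:general} is false: for $\Phi(x)=x^3-3x$ and every $y>2$, the point $x=-1$ is a spurious local minimizer.
\end{remrk}

\section{Conclusion}\label{sec:conc}

For a complex Schubert problem, the cohomological condition that guarantees a solution also controls the landscape. From every point of every instance, a solution can be reached without increasing the distance objective. For almost every instance, the explicit objectives $f_L$ and $f_G$ have no spurious local minimizers. Whether local search can be made to run in polynomial time remains open.

\appendix

\subsection{Proof of Lemma \ref{lem:desc}}\label{app:desc}

We use standard properties of definable sets \cite{vdD}. By Hardt's triviality theorem, there are values $0=c_0<\dots<c_m$, with $h\le c_m$, such that $h$ is definably trivial over each interval $(c_{j-1},c_j)$.

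Start from a point whose value lies in such an interval. The trivialization gives a definable curve along which $h$ decreases to $c_{j-1}$. A definable curve in a compact set has a limit, so we reach the level $c_{j-1}$.

Now start from a point at level $c_j>0$. Connected definable sets are path connected. By the hypothesis, we can therefore move inside the level set to a point in the closure of $\{h<c_j\}$. Curve selection gives a definable arc from this point into $\{h<c_j\}$. By the monotonicity theorem, $h$ is strictly decreasing on an initial piece of the arc. This takes us to a value in $(c_{j-1},c_j)$.

After at most $2m$ such moves we reach level zero.

\subsection{Proof of Theorem \ref{thm:block}}\label{app:block}

If $\pi:M'\to M$ is a surjective morphism, a covector blocking at $p$ for $\Phi$ is blocking at every point of $\pi^{-1}(p)$ for $\Phi\circ\pi$. By resolution of singularities \cite{Hironaka}, we may therefore assume that $M$ is smooth.

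\emph{Step 1: holomorphic discs.} Let $\ell$ be blocking at $p$. Let $q(t)$ be a holomorphic disc with $q(0)=p$ and
\[
\Phi(q(t))=t^mv+O(t^{m+1}),\qquad m\ge1 .
\]
Since $2m\ge m+1$, inequality \eqref{eq:block} gives $\re(t^m\ell(v))\ge-O(|t|^{m+1})$. The argument of $t$ is arbitrary, so
\begin{equation}\label{eq:disc}
\ell(v)=0 .
\end{equation}
This is the device from Argand's proof of the fundamental theorem of algebra.

\emph{Step 2: reduction to one stratum.} By Noetherian induction, it suffices to prove the following. Every irreducible closed subvariety $Y\subset N$ has a dense Zariski-open subset $Y^\circ$ over which the conclusion holds.

For $Y=N$, generic smoothness \cite[III.10.7]{Hartshorne} gives $Y^\circ$ over which $\Phi$ is a submersion. By \eqref{eq:disc}, no covector over $Y^\circ$ is blocking.

Let $e=\dim Y<D$. Since $\Phi$ is dominant, the ideal of $Y$ pulls back to a nonzero ideal on $M$. By principalization \cite{Hironaka}, and after replacing $M$ again, we may assume that this is the ideal of a divisor $E$ with smooth irreducible components $E_1,\dots,E_k$. By generic smoothness, choose $Y^\circ$ smooth and such that each map $\Phi:E_j\to Y$ is a submersion at all its points over $Y^\circ$.

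Let $p\in E$ lie over $z\in Y^\circ$. Choose coordinates $(w',w'')\in\CC^e\times\CC^{D-e}$ centered at $z$, with $Y=\{w''=0\}$. Near $p$ we have
\[
w''\circ\Phi=h\,g,
\]
where $h$ is a local equation of $E$, and $g$ is a holomorphic vector with $g(p)\ne0$. The vector $g(p)$ spans a line
\[
\nu(p)\subset T_zN/T_zY .
\]
This line does not depend on the choices and varies holomorphically with $p\in E\cap\Phi^{-1}(Y^\circ)$. Indeed, $\nu$ is the restriction of the lift of $\Phi$ to the blow-up of $N$ along $Y$.

\emph{Step 3: a blocking covector annihilates $T_zY$ and $\nu(p)$.} Let $\ell$ be blocking at $p\in E_j$. Discs inside $E_j$ realize every vector of $T_zY$ with $m=1$. So $\ell$ vanishes on $T_zY$ by \eqref{eq:disc}.

The map $w'\circ\Phi$ is a submersion at $p$, because its restriction to $E_j$ is one. Hence $S=\{w'\circ\Phi=0\}$ is a manifold near $p$, of dimension $\dim M-e\ge1$. The same restriction property shows that every $E_i$ through $p$ meets $S$ in dimension $\dim M-e-1$. So there is a disc $q(t)$ in $S$ through $p$ that is not contained in $E$.

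Write $h(q(t))=at^m+O(t^{m+1})$ with $a\ne0$. Along this disc,
\[
\Phi(q(t))=t^m\,(0,\,a\,g(p))+O(t^{m+1}).
\]
By \eqref{eq:disc}, $\ell$ vanishes on $\nu(p)$.

\emph{Step 4: removing the dependence on $p$.} The line $\nu(p)$ may move as $p$ ranges over a fiber, so Step 3 does not yet give the dimension bound. We now use that blocking is an open condition in the fiber.

Cover $E_j\cap\Phi^{-1}(Y^\circ)$ by countably many charts $O\times\Delta$, where $O\subset Y^\circ$ is open, $\Delta$ is a polydisc, and $\Phi$ is the first projection. Suppose that $\ell$ is blocking at $p=(z,\zeta)$ in such a chart. Inequality \eqref{eq:block} holds on a neighborhood of $p$, so $\ell$ is also blocking at $(z,\zeta')$ for all $\zeta'$ near $\zeta$. By Step 3, $\ell$ vanishes on $\nu(z,\zeta')$ for these $\zeta'$. This is a holomorphic condition on $\zeta'$, so by the identity theorem it holds on all of $\Delta$.

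Thus $(z,\ell)$ belongs to
\[
\{(z,\ell):\ z\in O,\ \ell|_{T_zY}=0,\ \ell|_{\nu(z,0)}=0\}.
\]
This is a holomorphic vector bundle of rank $D-e-1$ over a base of dimension $e$. Its total dimension is $D-1$. There are countably many charts, and the theorem follows.

\subsection{Proof of Part 2 of Theorem \ref{thm:generic}}\label{app:chordal}

Let $U$ be a local minimizer of $f_G$, and put
\[
I=\{i:\theta_i(U)<\pi/2\}.
\]
We show that for almost all data, $\theta_i(U)=0$ for $i\in I$, and that $I$ contains every index.

\emph{Step 1: the angles indexed by $I$ vanish.} Let $N=\prod_{i\in I}\Gr_{n,b_i}$. Let $M$ consist of a subspace $U'\in\Gr_{n,r}$, lines $L_i\subset U'$, and subspaces $B_i''\supset L_i$ of dimension $b_i$, for $i\in I$. This is a smooth irreducible variety. Its projection $\Phi$ to $N$ is surjective, since \eqref{eq:count} also holds for the indices in $I$. Put
\[
\varphi\big((B_i'')_{i\in I}\big)=\sum_{i\in I}d_c(B_i'',B_i)^2 .
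\]

If $u'$ is a unit vector in $U'\cap B_i''$, then
\begin{equation}\label{eq:cmp}
\sin^2\theta_i(U')\le|P_{B_i^\perp}u'|^2\le d_c(B_i'',B_i)^2 .
\end{equation}
For $i\in I$, let $u_i\in U$ and $v_i\in B_i$ be principal vectors for $\theta_i=\theta_i(U)$. Set
\[
B_i'=(B_i\cap v_i^\perp)\oplus\CC u_i .
\]
Equality holds in \eqref{eq:cmp} for $U'=U$ and $B_i''=B_i'$. The terms of $f_G$ with $i\notin I$ are at most $1$ everywhere and equal $1$ at $U$. It follows that
\[
p=\big(U,(\CC u_i)_{i\in I},(B_i')_{i\in I}\big)
\]
is a local minimizer of $\varphi\circ\Phi$.

The subspace $B_i$ is obtained from $B_i'$ by rotating one direction through the angle $\theta_i$. So $B_i=\exp_{B_i'}(\theta_iH_i)$ for a unit tangent vector $H_i$. The $i$th component of the gradient of $\varphi$ at $\Phi(p)$ is
\[
\Gamma_i=-\sin(2\theta_i)\,H_i .
\]
Suppose that some $\theta_i$ with $i\in I$ is positive. Then the gradient is nonzero, and by $(*)$ it is dual to a blocking covector.

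Put $a_i=|\Gamma_i|$. We can recover $B_i$ as $\exp_{B_i'}(-\kappa_i\Gamma_i)$, where
\[
\kappa_i=
\begin{cases}
\arcsin(a_i)/(2a_i), & 0\le\theta_i<\pi/4,\\
\pi/4, & \theta_i=\pi/4,\\
(\pi-\arcsin a_i)/(2a_i), & \pi/4<\theta_i<\pi/2 .
\end{cases}
\]
Each formula is a smooth function of $\Gamma_i$ on an open set containing its range of use. In particular, the first extends smoothly to $\Gamma_i=0$. Hence $(B_i)_{i\in I}$ lies in the image of $\mathcal B$ under one of finitely many smooth maps, each defined on an open subset of $T^*N$. By Theorem~\ref{thm:block}, these images have measure zero in $N$. We discard the corresponding data for every nonempty $I$.

\emph{Step 2: no angle equals $\pi/2$.} Let $Z$ be the variety of subspaces that meet $B_i$ for all $i\in I$. If $I$ is empty, then $Z=\Gr_{n,r}$. By Step 1, $U\in Z$.

Suppose that some index $j$ is not in $I$. On $Z$ we have $f_G\le s-|I|=f_G(U)$. Local minimality therefore forces $\theta_j(U')=\pi/2$, that is, $U'\subset B_j^\perp$, for all $U'\in Z$ near $U$. This condition is Zariski closed in $U'$. So it holds on an entire irreducible component of $Z$ through $U$.

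Fix $(B_i)_{i\in I}$. Then $Z$ has finitely many components, and we choose one subspace from each. The subspace $B_j$ must be orthogonal to one of these, which happens only for a null set of $B_j$. The set of instances having a local minimizer of the present type is semialgebraic, hence measurable. By Fubini's theorem it has measure zero.

There are finitely many choices of $I$ and $j$. Outside a null set of data, every local minimizer therefore has $\theta_i=0$ for all $i$.

\end{document}
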